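\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Cands}{\mathcal C}
\newcommand{\Voters}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\W}{\mathrm W}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Sens}{Sens}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\HV}{HV}
\title{Optimal Sensitivity and Differential Privacy in Metric Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sakaue, Fujii, Kumabe, and Yoshida showed that a voting rule with metric distortion slightly below $3$ can have sensitivity $O(\log m/n)$, and can be differentially private, in elections with $m$ candidates and $n$ voters. We determine both trade-offs up to constant factors at every distortion $\rho$ above the optimal randomized distortion $\rho^*\le 2.1248$. The least possible sensitivity has order
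\[
 s_\rho=\frac{1+(3-\rho)_+\min\{\log m,n\}}{n},
\]
and a polynomial-time rule attains it. Thus the factor $\log m$ is necessary below $3$ and disappears at $3$. For $n$ above a constant, $(\eps,\delta)$-differential privacy is achievable exactly when, up to constants, $\delta\ge s_\rho$ or $\eps n\ge\log m+\log(1+\eps/\delta)$. For every fixed $\alpha>0$, sensitivity $O(\log m/n)$ and privacy in the second regime are also attained by rules that come within $\alpha$ of the best lottery on every profile. The lower bounds follow from resampling the rankings of one group of voters.
\end{abstract}

\section{Introduction}
In metric voting, voters and candidates are points of a hidden metric space, and each voter reports only her ranking of the candidates by distance. The \emph{distortion} of a rule is the worst ratio between the expected social cost of its winner and the cost of the best candidate \citep{ABEPS}. For deterministic rules the optimum is $3$ \citep{ABEPS,GHS}. For randomized rules the optimum $\rho^*$ is unknown. It is at least $2.1126$ \citep{CR}. The upper bound fell to $2.753$ \citep{CRWW}, then to $5/2$ \citep{Frank,Ye}, and most recently to about $2.136$ \citep{Shah} and $2.1248$ \citep{CFHRWY}.

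\citet{SFKY} asked whether a rule can beat $3$ while depending only weakly on each voter. They considered \emph{sensitivity}, the normalized Wasserstein distance by which the lottery moves when a voter is deleted, and \emph{differential privacy} of the sampled winner. Their rules draw a constant-size list of candidates from a Gibbs distribution and have distortion below $3-5.9\times10^{-9}$. The sensitivity is $O(\log m/n)$, and a variant is $(O((\log m+\log(1/\delta))/n),\delta)$-private. Their analysis accepts any existence theorem for good lists, so the later lists of \citet{JP} and a change of temperature give distortion $5/2+\alpha$ for any fixed $\alpha>0$. We know of no stronger guarantee in the literature. The lower bounds of \citet{SFKY} use two candidates. They leave open whether the factor $\log m$ is needed, a logarithmic gap for privacy, and the existence of an efficient rule. See Appendix~\ref{app:related} for other related work.

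We take up the quantitative question behind these problems:
\begin{quote}
\emph{For each target distortion, how small can the sensitivity be, and which privacy parameters can be achieved?}
\end{quote}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{0.25\textwidth}p{0.13\textwidth}p{0.17\textwidth}p{0.33\textwidth}}
\toprule
Statement & Distortion & Sensitivity & $(\eps,\delta)$-differential privacy\\
\midrule
\citet{SFKY} & $3-5.9\cdot10^{-9}$ & $O(\log m/n)$ & $\eps n\gtrsim\log m+\log(1/\delta)$\\
\quad with \citet{JP} & $5/2+\alpha$ & $O(\log m/n)$ & $\eps n\gtrsim\log m+\log(1/\delta)$\\
\midrule
Truncated Gibbs rule & $\rho^*_\sigma+\alpha$ & $O(\log m/n)$ & $\eps n\gtrsim\log m+\log(1+\eps/\delta)$\\
Sampled rule & $\rho^*+\alpha$ & $O(\log m/n)$ & $\eps=0$, $\delta=O(\log m/n)$\\
Half Veto & $3$ & $36/n$ & $\eps=0$, $\delta=36/n$\\
Mixture of the last two & $\rho>\rho^*$ & $O(s_\rho)$ & $\eps=0$, $\delta=O(s_\rho)$\\
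Lower bounds, all rules & $\rho<\infty$ & $\Omega(s_\rho)$ & $\delta\gtrsim s_\rho$ or\newline $\eps n\gtrsim\log m+\log(1+\eps/\delta)$\\
\bottomrule
\end{tabular}
\caption{Earlier bounds (top) and ours (bottom). Here $\alpha>0$ is fixed, $\rho^*_\sigma\le\rho^*$ is the best distortion available on the given profile $\sigma$, and $s_\rho$ is defined in \eqref{eq:s}. For the Gibbs rules, the two columns may use different temperatures, and the privacy entries assume that $n$ exceeds a constant.}
\label{tab:summary}
\end{table}

\subsection{Our Contributions}
\paragraph{Main results.}
We answer the question up to constant factors for every distortion $\rho>\rho^*$; see Table~\ref{tab:summary}. For $m,n\ge2$, put
\begin{equation}\label{eq:s}
 s_\rho(m,n)=\frac{1+(3-\rho)_+\min\{\log m,n\}}{n}.
\end{equation}
Theorem~\ref{thm:sens} shows that the least sensitivity at distortion $\rho$ is $\Theta(s_\rho)$ and is attained in polynomial time. The constants are absolute over the whole range $\rho\ge2.125$, so the theorem also describes the transition as $\rho$ approaches $3$. Theorem~\ref{thm:dp} shows that $(\eps,\delta)$-privacy is achievable if and only if, up to constants,
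\[
 \delta\ge s_\rho\qquad\text{or}\qquad \eps n\ge\log m+\log(1+\eps/\delta).
\]
Theorem~\ref{thm:gibbs} gives sensitivity and privacy guarantees for rules whose distortion on each profile is within $\alpha$ of the best possible on that profile. The proofs do not use the value of $\rho^*$ beyond $2\le\rho^*<3$, so any future improvement in distortion carries over.

\paragraph{Lower bounds.}
The factor $\log m$ in the sensitivity bound of \citet{SFKY} is necessary at every fixed distortion below $3$. For privacy it is necessary at \emph{every} fixed finite distortion once $\delta$ is below a small constant times $1/n$. At a fixed distortion in $(\rho^*,3)$, with $\delta=\Theta(1/n)$ and $m$ large, the optimal $\eps$ is $\Theta(\log m/n)$. This closes the logarithmic gap mentioned above.

\paragraph{Baseline comparisons.}
Random Dictatorship has distortion at most $3$ \citep{AP} and is $(0,1/n)$-private, but its sensitivity is $\Omega(1)$ \citep{SFKY}. We show that a version of Plurality Veto stopped halfway keeps distortion $3$ and has sensitivity at most $36/n$ for every $m$.

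\subsection{Technical Overview}
Our first rule builds on the Gibbs construction of \citet{SFKY}, with two changes. We show that \emph{every} profile has a constant-size list that is almost as good as its best lottery. The sampling argument of \citet{JP} gives this when each candidate in the support of the lottery has bounded distortion, and moving the lottery onto a quasi-kernel removes that hypothesis. We then score a list by the \emph{reciprocal} of its distortion. One voter changes this score by $O(1/n)$ for all lists, good or bad. Truncating the exponential weights excludes bad lists altogether and gives the optimal dependence on $\delta$.

The efficient rule runs an arbitrary base rule on $O(\log m)$ sampled voters. Its analysis needs concentration only in the one true metric, where a union bound over the candidates suffices. Pruning to a quasi-kernel keeps a single distant voter from dragging the winner away. At distortion $3$ we use a different mechanism: a veto step is monotone and removes a fixed mass, so it never amplifies a difference between two score vectors.

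For the lower bounds, we split the voters into groups and give each candidate a type with one coordinate per group. Each group sees only its own coordinate. A private rule barely notices when that coordinate is resampled. We choose the multiplicities of the types so that resampling tends to make the winner worse, and this confines the winner to bad types.

\section{Preliminaries}\label{sec:prelim}
A profile $\sigma$ gives a strict ranking $\succ_v$ of a set $\Cands$ of $m$ candidates for each of $n$ voters $v\in\Voters$. We assume $m\ge2$, and logarithms are natural. A pseudometric $d$ on $\Voters\cup\Cands$ is \emph{consistent} with $\sigma$ if $a\succ_vb$ implies $d(v,a)\le d(v,b)$. Put $\SC_\sigma(c)=\frac1n\sum_vd(v,c)$, extend $\SC_\sigma$ linearly to lotteries over $\Cands$, and let $\OPT=\min_c\SC_\sigma(c)$. We omit the subscript when the profile is clear. Averaging the triangle inequality over voters gives
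\begin{equation}\label{eq:triangle}
 d(a,b)\le\SC(a)+\SC(b)\qquad(a,b\in\Cands).
\end{equation}

Let $\rho_\sigma(p)$ be the least $\rho\ge1$ such that $\SC(p)\le\rho\OPT$ for all consistent $d$, or $\infty$ if there is none. It is convex in the lottery $p$. A rule $F$ maps profiles to lotteries, and $\Dist(F)=\sup_\sigma\rho_\sigma(F(\sigma))$. Write
\[
 \rho^*_\sigma=\min_p\rho_\sigma(p),\qquad \rho^*=\sup_\sigma\rho^*_\sigma=\min_F\Dist(F).
\]
A minimizing lottery can be found in polynomial time \citep{GKM}. Indeed, the consistent pseudometrics form a polyhedral cone. By Farkas' lemma, for each candidate $o$ the requirement that $\SC(p)\le\rho\SC(o)$ on this cone is a linear system of polynomial size in $p$, $\rho$, and multipliers.

\subsection{Sensitivity and Differential Privacy}
We use the definitions of \citet{SFKY}. Let $\sigma^{-v}$ be $\sigma$ without voter $v$, and let $\W_d$ be the $1$-Wasserstein distance between lotteries. For $n\ge2$,
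\[
 \Sens_{m,n}(F)=\sup\frac{\W_d(F(\sigma),F(\sigma^{-v}))}{\OPT},
\]
where the supremum is over profiles of size $(m,n)$, voters $v$, and consistent $d$ with $\OPT>0$. Here $\OPT$ refers to $\sigma$. The rule is \emph{$(\eps,\delta)$-private at size $(m,n)$} if
\[
 F(\sigma)(A)\le\e^\eps F(\tau)(A)+\delta\qquad(A\subseteq\Cands)
\]
whenever $\sigma$ and $\tau$ have that size and differ in one ranking. This is differential privacy of the sampled winner. The two notions are linked by the total variation distance $\TV$.

\begin{lemma}[Sensitivity and Total Variation]\label{lem:tv}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] If $\Sens_{m,n}(F)\le s$, then $F$ is $(0,s)$-private at size $(m,n)$.
\item[(b)] Let $F(\sigma)$ and $F(\sigma^{-v})$ be the means of finitely supported distributions $\mu$ and $\mu'$ over lotteries. Suppose that $\rho_\sigma\le B$ on the support of $\mu$ and $\rho_{\sigma^{-v}}\le B$ on the support of $\mu'$. Then, for every consistent $d$,
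\[
 \W_d(F(\sigma),F(\sigma^{-v}))\le3(B+1)\TV(\mu,\mu')\OPT.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put every voter at distance $1$ from every candidate, and let all other distances between distinct points be $2$. This metric is consistent with every profile, and it has $\OPT=1$ and $\W_d=2\TV$. So a deletion moves the lottery by at most $s/2$ in total variation. If $\sigma$ and $\tau$ differ only at $v$, then $\sigma^{-v}=\tau^{-v}$, and hence $\TV(F(\sigma),F(\tau))\le s$.

(b) Let $o$ be optimal for $\sigma$. By \eqref{eq:triangle}, a lottery in the support of $\mu$ has mean distance at most $(B+1)\OPT$ from $o$. For $\mu'$ the bound is $(B+1)\SC_{\sigma^{-v}}(o)\le2(B+1)\OPT$. Leave the common mass of $\mu$ and $\mu'$ in place and send the rest through $o$.
\end{proof}

\subsection{\texorpdfstring{$K$}{K}-Lists and Biased Metrics}
A \emph{$K$-list} is a tuple $L\in\Cands^K$. We write $p_L$ for the law of a uniformly random entry and $\rho_\sigma(L)=\rho_\sigma(p_L)$. We need the following characterization, which rests on the biased metrics of \citet{CR}.

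\begin{proposition}[\citealp{CRWW}; see {\citealp[Section~2]{CGRW}}]\label{prop:biased}
For a lottery $p$ and a vector $x\in\mathbb R^{\Cands}$ with $\min_cx_c=0$, put
\[
 g_v(x)=\max_{a\succeq_vb}(x_a-x_b),\qquad h_v(x)=\sum_cp(c)\min_{b:\,c\succeq_vb}x_b.
\]
For $\lambda\ge0$, we have $\rho_\sigma(p)\le1+2\lambda$ if and only if $\sum_vh_v(x)\le\lambda\sum_vg_v(x)$ for all such $x$.
\end{proposition}

\section{Near-Optimal Lists and Their Stability}
\subsection{Pruning and Compression}
We begin with a standard estimate. If at least a $\theta>0$ fraction of the voters prefer $a$ to $b$, then
\begin{equation}\label{eq:pair}
 d(a,b)\le\frac2\theta\SC(b),\qquad \SC(a)\le\Bigl(\frac2\theta-1\Bigr)\SC(b).
\end{equation}
The first bound holds because each such voter has $d(a,b)\le2d(v,b)$. The second follows from the first and $\SC(a)\le\SC(b)+(1-\theta)d(a,b)$.

Fix $\beta\in(0,1/10]$, and draw an arc $a\to b$ if more than a $1-\beta$ fraction of the voters prefer $a$ to $b$. Every digraph has a \emph{quasi-kernel}, an independent set $U$ from which every vertex can be reached along at most two arcs. One can be found in polynomial time \citep{CL}. We call such a $U$ a \emph{$\beta$-pruning} of the profile, and for each candidate $c$ we fix $\phi(c)\in U$ from which $c$ is reached in this way. Pruning of this kind was used in metric voting by \citet{CRTW} and \citet{CGRW}.

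\begin{lemma}[Pruning]\label{lem:prune}
For every consistent $d$, we have $\SC(\phi(c))\le(1+5\beta)\SC(c)$ for all $c$, and $\diam(U)\le6\OPT/\beta$.
\end{lemma}
\begin{proof}
Two applications of \eqref{eq:pair} give the factor $\bigl(\frac{1+\beta}{1-\beta}\bigr)^2\le1+5\beta\le3/2$. Let $o$ be optimal and $a\in U\setminus\{\phi(o)\}$. There is no arc $\phi(o)\to a$, so at least a $\beta$ fraction of the voters prefer $a$ to $\phi(o)$. By \eqref{eq:pair}, $d(a,\phi(o))\le3\OPT/\beta$.
\end{proof}

The sampling step in the next proof is that of \citet{JP}. Pruning makes it apply to an arbitrary lottery.

\begin{proposition}[Near-Optimal Lists]\label{prop:lists}
Let $\alpha\in(0,1]$ and $K=\lceil4\cdot10^6\alpha^{-4}\rceil$. Every profile $\sigma$ has a $K$-list $L$ with $\rho_\sigma(L)\le\rho^*_\sigma+\alpha/2$.
\end{proposition}
\begin{proof}
Take a $\beta$-pruning $U$ with $\beta=\alpha/60$, and let $q$ be the image under $\phi$ of a lottery attaining $\rho^*_\sigma\le3$. Lemma~\ref{lem:prune} gives $\rho_\sigma(q)\le\rho^*_\sigma+\alpha/4$.

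Draw the entries of $L$ independently from $q$. Let $D_v$ be the maximum of $|p_L(A)-q(A)|$ over the initial segments $A$ of the ranking of $v$. The Dvoretzky--Kiefer--Wolfowitz inequality \citep{Massart} states that $\Prob[D_v>t]\le2\e^{-2Kt^2}$, so $\E D_v\le\sqrt{\pi/(2K)}$. Fix a list in $U^K$ with $\frac1n\sum_vD_v\le\sqrt{\pi/(2K)}$. This choice does not depend on the metric.

For any consistent $d$, the function $d(v,\cdot)$ is monotone along the ranking of $v$ and varies by at most $\diam(U)$ on $U$. By summation by parts, its means under $p_L$ and $q$ differ by at most $D_v\diam(U)$. Therefore
\[
 \SC(p_L)-\SC(q)\le\sqrt{\frac{\pi}{2K}}\cdot\frac{360}{\alpha}\OPT\le\frac\alpha4\OPT.\qedhere
\]
\end{proof}

\subsection{Stability of the Reciprocal Distortion}
Define the \emph{score} of a list by $z_\sigma(L)=1/\rho_\sigma(L)\in[0,1]$. The clipping and covering steps below come from \citet[Lemmas~3.4 and~4.1]{SFKY}. Passing to the reciprocal turns their local estimate into one that holds for all lists.

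\begin{lemma}[Global Score Stability]\label{lem:score}
For $n\ge2$, every $K$-list $L$ and voter $v$ satisfy $|z_\sigma(L)-z_{\sigma^{-v}}(L)|\le3K/n$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:biased} to $p_L$. Given $x$, put $t=\max_{c\in L}x_c$. If $t=0$, then all $h_u(x)$ vanish. Otherwise, replacing $x$ by $\min\{x,t\}/t$ multiplies each $h_u$ by $1/t$ and each $g_u$ by at most $1/t$. It therefore suffices to test vectors in
\[
 X=\Bigl\{x\in[0,1]^{\Cands}:\ \min_cx_c=0,\ \max_{c\in L}x_c=1\Bigr\},
\]
a nonempty set that does not depend on the profile.

Fix $x\in X$ and $c\in L$ with $x_c=1$. For a voter $u$, let $b$ minimize $x_b$ subject to $c\succeq_ub$. Then $g_u(x)\ge1-x_b$ and $h_u(x)\ge x_b/K$. Hence $f_u(x):=g_u(x)+2h_u(x)$ lies in $[1/K,3]$, and
\[
 z_\sigma(L)=\inf_{x\in X}\frac{\sum_ug_u(x)}{\sum_uf_u(x)}.
\]
The quotient is a weighted mean of the numbers $g_u/f_u\in[0,1]$, in which $v$ has weight $f_v/\sum_uf_u\le3K/n$. Deleting $v$ changes the mean by at most this weight, for every $x\in X$.
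\end{proof}

\section{Truncated Gibbs Distributions over \texorpdfstring{$K$}{K}-Lists}
Fix $\alpha\in(0,1]$, take $K$ from Proposition~\ref{prop:lists}, and put $\eta_0=100(K\log m+1)/\alpha$. For $\eta\ge\eta_0$, define
\[
 \omega_\sigma(L)=\bigl(\e^{\eta(z_\sigma(L)-1/7)}-1\bigr)_+,\qquad
 Z_\sigma=\sum_{L\in\Cands^K}\omega_\sigma(L),\qquad
 \Pi_\sigma(L)=\frac{\omega_\sigma(L)}{Z_\sigma}.
\]
Some list has distortion at most $7/2$, so
\begin{equation}\label{eq:Z}
 Z_\sigma\ge\e^{\eta/7}-1>0.
\end{equation}
The rule $G_\eta$ draws $L\sim\Pi_\sigma$ and returns a uniformly random entry. It is a truncated exponential mechanism \citep{MT}, and every list that it can draw has $\rho_\sigma(L)<7$.

\begin{theorem}[Guarantees on Every Profile]\label{thm:gibbs}
Let $\eta\ge\eta_0$, $n\ge2$, and $\eps=12K\eta/n$.
\begin{enumerate}
\item[(a)] Every profile satisfies $\rho_\sigma(G_\eta(\sigma))\le\rho^*_\sigma+\alpha$.
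\item[(b)] If $n\ge336K$, then $G_\eta$ is $(\eps,\eps\e^{-\eta/14})$-private at size $(m,n)$.
\item[(c)] $\Sens_{m,n}(G_\eta)\le24\min\{1,2\eps\}$.
\end{enumerate}
In particular, $G_{\eta_0}$ has sensitivity $O(\alpha^{-9}\log m/n)$.
\end{theorem}
\begin{proof}
(a) Let $z^*$ be the largest score. Since $(\e^a-1)/(\e^b-1)\le\e^{a-b}$ for $0<a\le b$, we have $\Pi_\sigma(L)\le\e^{-\eta(z^*-z_\sigma(L))}$. Thus $\Prob[z^*-z_\sigma(L)\ge t]\le\min\{1,m^K\e^{-\eta t}\}$, and integration gives
\[
 \E[z^*-z_\sigma(L)]\le(K\log m+1)/\eta\le\alpha/100.
\]
On the support of $\Pi_\sigma$ we have $1/z_\sigma(L)-1/z^*\le49(z^*-z_\sigma(L))$. Also $1/z^*\le\rho^*_\sigma+\alpha/2$ by Proposition~\ref{prop:lists}. Convexity of $\rho_\sigma$ finishes the proof.

(b) Let $\tau$ arise from $\sigma$ by replacing or deleting one ranking. By Lemma~\ref{lem:score}, all scores change by at most $6K/n$. Put $\theta=\eps/2$. Because $\omega+1=\max\{\e^{\eta(z-1/7)},1\}$, every list satisfies
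\[
 \omega_\sigma(L)\le\e^\theta\omega_\tau(L)+(\e^\theta-1),
\]
and likewise with $\sigma$ and $\tau$ exchanged. Let $\kappa=(\e^\theta-1)m^K/(\e^{\eta/7}-1)$. Summing and using \eqref{eq:Z}, we get
\[
 \omega_\sigma(A)\le\e^\theta\omega_\tau(A)+\kappa Z_\sigma,\qquad Z_\tau\le(\e^\theta+\kappa)Z_\sigma
\]
for every set $A$ of lists. Hence
\[
 \Pi_\sigma(A)\le\e^\theta(\e^\theta+\kappa)\Pi_\tau(A)+\kappa
 \le\e^\eps\Pi_\tau(A)+\frac{(\e^\eps-1)m^K}{\e^{\eta/7}-1}.
\]
The last term is at most $\eps\e^\eps\cdot2m^K\e^{-\eta/7}$. We have $2m^K\le\e^{\eta/100}$, and $n\ge336K$ gives $\eps\le\eta/28$. So this term is at most $\eps\e^{-\eta/14}$. The same inequality then holds for a random entry of the list.

(c) If $n\ge336K$, the inequality just proved gives $\TV(\Pi_\sigma,\Pi_{\sigma^{-v}})\le(1-\e^{-\eps})+\eps\le2\eps$. Otherwise $\eps>1$ and this bound is trivial. Apply Lemma~\ref{lem:tv}(b) with $B=7$.
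\end{proof}

\section{Sensitivity}
We give one polynomial-time rule for distortion $3$ and another for distortion near $\rho^*$. Mixing them is optimal throughout the range.

\subsection{Distortion Three}
Write $|y|$ for the total mass of a nonnegative vector $y$ indexed by candidates. If $|y|\ge1/2$, let $\Phi_vy$ be the result of removing mass $1/2$ from $y$, starting at the bottom of the ranking of $v$:
\[
 (\Phi_vy)(c)=\min\Bigl\{y(c),\ \Bigl(\sum_{b:\,c\succeq_vb}y(b)-\frac12\Bigr)_+\Bigr\}.
\]
The rule \emph{Half Veto}, denoted $\HV$, starts from the vector $y^0$ of first-place counts. It applies $\Phi_v$ once for each voter, in a fixed order of the voters' names. The final vector $y$ has mass $n/2$, and the output is $2y/n$.

This is a fractional form of the $k$-round Plurality Veto rule of \citet{KK}, and the distortion bound below adapts theirs. \citet{JP} bound the distortion of veto survivors in a similar way. The new assertion is the sensitivity bound.

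\begin{proposition}[Half Veto]\label{prop:veto}
We have $\Dist(\HV)\le3$, and $\Sens_{m,n}(\HV)\le36/n$ for all $m,n\ge2$.
\end{proposition}
\begin{proof}
Let $o$ be optimal. The top choice of $v$ is within $2d(v,o)$ of $o$, so $\sum_by^0(b)d(b,o)\le2n\OPT$. Let $r_v$ be the vector removed by $v$. If $y(c)>0$ and $r_v(b)>0$, then $c\succeq_vb$, and so $d(v,c)\le d(v,o)+d(b,o)$. Multiplying by $r_v(b)$ and summing over $b$ and $v$ gives
\begin{equation}\label{eq:veto}
 \frac n2\SC(c)\le\frac n2\OPT+\sum_b(y^0(b)-y(b))\,d(b,o).
\end{equation}
In particular, each candidate in the support has cost at most $5\OPT$. Now add $\frac n2\SC(c)\le\frac n2\OPT+\frac n2d(c,o)$ to \eqref{eq:veto} and average over $c\sim2y/n$. The terms containing $y$ cancel, leaving $n\SC(\HV(\sigma))\le3n\OPT$.

Each $\Phi_u$ is coordinatewise monotone and lowers the mass by exactly $1/2$. As in \citet{CT}, for any $x,x'$ of mass at least $1/2$ with coordinatewise maximum $x\vee x'$,
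\[
 |(\Phi_ux-\Phi_ux')_+|\le|\Phi_u(x\vee x')|-|\Phi_ux'|=|(x-x')_+|.
\]
Run the rule on $\sigma$ and $\sigma^{-v}$ together, with current vectors $x$ and $x'$. Initially $|(x-x')_+|=1$. The turn of a voter $u\ne v$ does not increase this quantity. Neither does the turn of $v$, which only lowers $x$. So the final vectors satisfy $|(y-y')_+|\le1$, and
\[
 \TV(\HV(\sigma),\HV(\sigma^{-v}))=\Bigl|\Bigl(\frac{2y}n-\frac{2y'}{n-1}\Bigr)_+\Bigr|\le\frac2n.
\]
Apply Lemma~\ref{lem:tv}(b) to the point masses on the supports, with $B=5$.
\end{proof}

\subsection{Distortion below Three}
Let $F$ be any rule with $\Dist(F)\le3$, and let $\alpha\in(0,1]$. Put $T=\lceil400\alpha^{-2}\log m\rceil$. The \emph{sampled rule} $F^\alpha$ draws a uniformly random set $S$ of $\min\{n,T\}$ voters and computes an $(\alpha/30)$-pruning $U$ of their profile. It then runs $F$ on the election with voters $S$ and candidates $U$.

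\begin{proposition}[Sampling Preserves Distortion]\label{prop:sample}
We have $\Dist(F^\alpha)\le\Dist(F)+\alpha$. For $m,n\ge2$, the rule $F^\alpha$ is $(0,T/n)$-private and satisfies $\Sens_{m,n}(F^\alpha)\le\min\{15,\,232T/n\}$.
\end{proposition}
The proof is in Appendix~\ref{app:sample}. We can now state the first main result.

\begin{theorem}[Optimal Sensitivity]\label{thm:sens}
Fix $\rho_0\in(\rho^*,3)$, for example $\rho_0=2.125$. There is a constant $C_0$, depending only on $\rho_0$, such that for all finite $\rho\ge\rho_0$ and all $m,n\ge2$,
\[
 \frac{s_\rho(m,n)}{4500}\ \le\ \inf_{F:\,\Dist(F)\le\rho}\Sens_{m,n}(F)\ \le\ C_0\,s_\rho(m,n).
\]
For each $\rho$, one rule attains the upper bound for all $m$ and $n$, and its winner can be sampled in polynomial time.
\end{theorem}
\begin{proof}
Let $F$ be the linear-programming rule of Section~\ref{sec:prelim}, which has distortion $\rho^*$. Take $\alpha=\rho_0-\rho^*$ and $\lambda=(3-\rho)_+/(3-\rho_0)$. The rule $(1-\lambda)\HV+\lambda F^\alpha$ has distortion at most $3-\lambda(3-\rho_0)\le\rho$. Since $\W_d$ is jointly convex, Propositions~\ref{prop:veto} and~\ref{prop:sample} bound its sensitivity by
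\[
 36/n+\lambda\min\{15,\,232T/n\}\le C_0s_\rho(m,n).
\]
For the lower bound, a rule with sensitivity $s$ is $(0,s)$-private by Lemma~\ref{lem:tv}(a). If $\rho\le3$, Theorem~\ref{thm:lower} with $\eps=0$ gives $s\ge s_\rho/4500$. If $\rho>3$, inequality \eqref{eq:unanimous} gives $s\ge1/n=s_\rho$.
\end{proof}

\section{Differential Privacy}
The second main result says that the mixture above and the truncated Gibbs rule together cover all achievable privacy parameters, up to constants.

\begin{theorem}[Optimal Privacy Region]\label{thm:dp}
Fix $\rho_0\in(\rho^*,3)$ and a finite $\rho_1\ge\rho_0$. There are constants $c_1,C_1>0$, depending only on $\rho_0$ and $\rho_1$, with the following property. Let $\rho\in[\rho_0,\rho_1]$, $m\ge2$, $n\ge C_1$, $\eps\ge0$, and $\delta>0$. A rule with distortion at most $\rho$ that is $(\eps,\delta)$-private at size $(m,n)$ exists if
\[
 \delta\ge C_1s_\rho(m,n)\qquad\text{or}\qquad\eps n\ge C_1\bigl(\log m+\log(1+\eps/\delta)\bigr),
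\]
and it exists only if
\[
 \delta\ge c_1s_\rho(m,n)\qquad\text{or}\qquad\eps n\ge c_1\bigl(\log m+\log(1+\eps/\delta)\bigr).
\]
\end{theorem}
\begin{proof}
The first sufficient condition follows from Theorem~\ref{thm:sens} and Lemma~\ref{lem:tv}(a). For the second, take $\alpha=\rho_0-\rho^*$ and use $G_\eta$ with $\eta=\eps n/(12K)$ on elections with $m$ candidates. For other numbers of candidates use $G_{\eta_0}$. If $C_1$ is large enough in terms of $\alpha$, then $n\ge336K$, $\eta\ge\eta_0$, and $\eta\ge14\log(1+\eps/\delta)$. The last inequality gives $\eps\e^{-\eta/14}\le\delta$, so Theorem~\ref{thm:gibbs} applies. Necessity is Theorem~\ref{thm:lower}, with $c_1=1/(1500\lceil\rho_1\rceil)$.
\end{proof}

\appendix
\section{Deferred Proofs}\label{app:sample}
\begin{proof}[Proof of Proposition~\ref{prop:sample}]
Put $\beta=\alpha/30$, so that $\beta T\ge2$. Let $p_S$ be the output lottery given the sample $S$, and let $\SC_S$ denote average cost over $S$. Fix a consistent $d$ and a candidate $o$ that is optimal for the full profile. Privacy is immediate: $p_S$ depends only on the rankings in $S$, and a given voter is sampled with probability at most $T/n$.

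\paragraph{Distortion.}
Lemma~\ref{lem:prune}, applied to the sample, gives
\[
 \SC_S(p_S)\le\Dist(F)\SC_S(\phi(o))\le\rho'\SC_S(o),\qquad\text{where }\rho'=\Dist(F)+\alpha/2\le7/2.
\]
This settles the case $n\le T$, so assume $n>T$. By \eqref{eq:triangle}, $\E_{c\sim p_S}d(c,o)\le\frac92\SC_S(o)$.

For each candidate $c$, consider the function $v\mapsto(d(v,c)-d(v,o))/d(c,o)$, taken to be zero if $d(c,o)=0$. Its values lie in $[-1,1]$. Let $X_c$ be its mean over $\Voters$ minus its mean over $S$, and put $M=\max_cX_c\ge X_o=0$. Then
\[
 \SC(c)-\OPT\le\SC_S(c)-\SC_S(o)+M\,d(c,o).
\]
Averaging over $c\sim p_S$ gives
\begin{equation}\label{eq:sample}
 \SC(p_S)\le\OPT+\Bigl(\rho'-1+\frac92M\Bigr)\SC_S(o).
\end{equation}
The bound $\E\e^{tX_c}\le\e^{t^2/(2T)}$ holds for sampling without replacement \citep{Hoeffding}, and it implies $\E M\le\sqrt{2\log m/T}$. A uniform sample can be turned into a uniform sample containing a given voter $v$ by exchanging at most one voter. This changes $M$ by at most $2/T$. Therefore
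\[
 \E[M\SC_S(o)]=\frac1n\sum_vd(v,o)\,\E[M\mid v\in S]
 \le\Bigl(\sqrt{\frac{2\log m}T}+\frac2T\Bigr)\OPT\le\frac\alpha9\OPT.
\]
Since $\E\SC_S(o)=\OPT$, taking expectations in \eqref{eq:sample} gives distortion at most $\rho'+\alpha/2$.

\paragraph{Ignoring one sampled voter.}
We claim that for every set $S$ of $T$ voters and every $v\in S$,
\begin{equation}\label{eq:outlier}
 \E_{c\sim p_S}d(c,o)\le58A,\qquad\text{where }A=\SC_{S\setminus v}(o).
\end{equation}
Let $U$ be the pruning for $S$, and let $b=\phi(o)$. Among the voters in $S\setminus v$, every arc is still supported by a fraction at least $1-2\beta\ge4/5$. Every $a\in U\setminus\{b\}$ is still preferred to $b$ by a fraction at least $\beta/2$. Applying \eqref{eq:pair} to $S\setminus v$ gives
\[
 \SC_{S\setminus v}(b)\le3A,\qquad D:=\diam(U)\le24A/\beta\le12TA.
\]
Keep $d$ on $(S\setminus v)\cup U$, and relocate $v$ to distance $D+\min_{a\in U}d(x,a)$ from each point $x$ of this set. The result is a pseudometric, because $U$ has diameter $D$. It is consistent with the election on $(S,U)$, because $v$ is now equidistant from all of $U$. The distortion bound for $F$ in this pseudometric gives
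\[
 (T-1)\SC_{S\setminus v}(p_S)+D\le3\bigl((T-1)\SC_{S\setminus v}(b)+D\bigr).
\]
Hence $\SC_{S\setminus v}(p_S)\le9A+2D/(T-1)\le57A$, and \eqref{eq:triangle} yields \eqref{eq:outlier}.

\paragraph{Sensitivity.}
The rule has distortion at most $4$, so Lemma~\ref{lem:tv}(b) gives the bound $15$. For the other bound we may assume $n>T$. Couple the samples for $\sigma$ and $\sigma^{-v}$ as follows. If $v\notin S$, put $S'=S$. Otherwise, obtain $S'$ by exchanging $v$ for a uniformly random voter outside $S$.

The second case has probability $T/n$. In that case both samples contain $S\setminus v$, so \eqref{eq:outlier} gives $\W_d(p_S,p_{S'})\le116\SC_{S\setminus v}(o)$. The conditional mean of $\SC_{S\setminus v}(o)$ is $\SC_{\sigma^{-v}}(o)\le2\OPT$. Joint convexity of $\W_d$ gives the bound $232T/n$.
\end{proof}

\section{Lower Bound Proofs}
\begin{theorem}[Universal Lower Bound]\label{thm:lower}
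Let $m,n\ge2$ and $1\le\rho<\infty$, and put $H=\lceil\rho\rceil$. Suppose that $\Dist(F)\le\rho$ and that $F$ is $(\eps,\delta)$-private at size $(m,n)$. Then $\delta>0$, and
\[
 \delta\ge\frac{s_\rho(m,n)}{1500H}\qquad\text{or}\qquad
 \eps n\ge\frac{\log m+\log(1+\eps/\delta)}{1500H}.
\]
\end{theorem}

Throughout this appendix, $F$ is as in the theorem. Iterating the definition of privacy shows that profiles differing in at most $\ell$ rankings satisfy the privacy inequality with parameters $\bigl(\ell\eps,\ \delta\sum_{j<\ell}\e^{j\eps}\bigr)$.

If all voters rank $a$ first, then $F$ must choose $a$, since all voters could be located at $a$ with the other candidates elsewhere. Comparing two such profiles with different favorites gives the bound of \citet{SFKY},
\begin{equation}\label{eq:unanimous}
 \delta\sum_{j=0}^{n-1}\e^{j\eps}\ge1.
\end{equation}
In particular, $n\delta\ge\e^{-\eps n}$ and $\eps n\ge\log(1+\eps/\delta)$. It remains to bring in $m$.

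\subsection{Resampling One Group}
Fix an integer $k$ with
\begin{equation}\label{eq:k}
 2\le k\le n,\qquad k\ge\min\{n,\eps n\}.
\end{equation}
Split the voters into $k$ groups of size at most $\ell=\lceil n/k\rceil\le2n/k$. Either $\ell=1$ or $k\ge\eps n$, so $(\ell-1)\eps\le1$. Profiles that differ in one group therefore satisfy the privacy inequality with parameters
\[
 \eps'=2\eps n/k,\qquad\delta'=6n\delta/k.
\]

Let $Y\subseteq\mathbb Z_{\ge0}^k$ be a finite set of \emph{types}. We require that $0\in Y$ and that any two coordinates of a type differ by at most $1$. Give the types positive integer multiplicities $N(y)$ that sum to $m$. Choose an assignment $\pi\colon\Cands\to Y$ with these multiplicities uniformly at random. In the profile $\sigma_\pi$, group $i$ ranks the candidates by increasing $\pi(c)_i$ and breaks ties by a fixed order on $\Cands$.

Join each voter $v$ in group $i$ to each candidate $c$ by an edge of length $1+2\pi(c)_i$, and let $d$ be the shortest-path metric. Any other path from $v$ to $c$ has at least three edges. Its last edge is shorter than the direct edge by at most $2$, and the others have length at least $1$. Hence
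\[
 d(v,c)=1+2\pi(c)_i.
\]
This metric is consistent with $\sigma_\pi$, and $\OPT=1$ because type $0$ occurs. So the expected cost of the winner is at most $\rho$.

Let $\hat y$ be the type of the winner, with randomness from both $\pi$ and $F$. Write $y_{-i}$ for $y$ without coordinate $i$. For $A\subseteq Y$, put
\[
 r_i(A\mid y)=\frac{\sum_{y'\in A:\,y'_{-i}=y_{-i}}N(y')}{\sum_{y'\in Y:\,y'_{-i}=y_{-i}}N(y')}.
\]

\begin{lemma}[Resampling]\label{lem:resample}
For every $i$ and $A\subseteq Y$, we have $\Prob[\hat y\in A]\le\e^{\eps'}\E[r_i(A\mid\hat y)]+\delta'$.
\end{lemma}
\begin{proof}
Given $\pi$, draw $\pi'$ uniformly from the assignments with $\pi'(c)_{-i}=\pi(c)_{-i}$ for all $c$. The pair $(\pi,\pi')$ is exchangeable, and the two profiles differ only in group $i$. Let $c\sim F(\sigma_\pi)$ and $c'\sim F(\sigma_{\pi'})$. Apply privacy to the event $\pi^{-1}(A)$ for each fixed pair, and average:
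\[
 \Prob[\pi(c)\in A]\le\e^{\eps'}\Prob[\pi(c')\in A]+\delta'.
\]
Conditionally on $\pi'$ and $c'$, the assignment $\pi$ shuffles the types uniformly among candidates that agree outside coordinate $i$. So $\pi(c')\in A$ has conditional probability $r_i(A\mid\pi'(c'))$. Finally, $\pi'(c')$ has the law of $\hat y$.
\end{proof}

\subsection{Distortion below Three}
\begin{proposition}\label{prop:cube}
If \eqref{eq:k} holds and $\log m\ge4k+2\eps n$, then $(3-\rho)k\le4+48n\delta$.
\end{proposition}
\begin{proof}
Take $Y=\{0,1\}^k$, and let $J(y)$ be the number of zeros of $y$. Put $q=2\e^{\eps'}$ and define
\[
 N_k=1,\qquad N_j=\Bigl\lceil\frac{qk}{j+1}\Bigr\rceil N_{j+1}\quad(0\le j<k).
\]
Give $y$ multiplicity $N_{J(y)}$. Each multiplicity is at most $N_0\le(2qk)^k/k!\le(2\e q)^k$, so the total is at most $(8\e)^k\e^{2\eps n}\le m$. Give any remaining candidates the all-ones type.

Let $A_i=\{y:y_i=0\}$. If $y_{-i}$ has $j$ zeros, then
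\[
 r_i(A_i\mid y)\le\frac{N_{j+1}}{N_j}\le\frac{J(y)+1}{qk}.
\]
Put $\mu=\E J(\hat y)$. Summing Lemma~\ref{lem:resample} over $i$ gives $\mu\le(\mu+1)/2+6n\delta$, that is, $\mu\le1+12n\delta$. A candidate of type $y$ costs at least $3-2\ell J(y)/n\ge3-4J(y)/k$. Hence $\rho\ge3-4\mu/k$, which proves the claim.
\end{proof}

\subsection{Arbitrary Finite Distortion}
\begin{proposition}\label{prop:path}
If \eqref{eq:k} holds and $\log m\ge H(3k+2\eps n)$, then $n\delta>1/24$.
\end{proposition}
\begin{proof}
Start from $y^0=0$ and increase the coordinates by one in cyclic order. This gives a path of types $y^0,y^1,\dots,y^{Hk}$ ending at $(H,\dots,H)$. Let $q=\lceil8\e^{\eps'}\rceil\le9\e^{\eps'}$, and give $y^t$ multiplicity $q^t$. The total is at most $2q^{Hk}\le\e^{H(3k+2\eps n)}\le m$. Give any remaining candidates the last type.

Let $A_i$ be the set of types from which the next step increases coordinate $i$, and let $B_i$ be the set of their successors. Since $k\ge2$, consecutive steps increase different coordinates. So two distinct types agree outside coordinate $i$ only if they are a member of $A_i$ and its successor. It follows that $r_i(A_i\mid y)\le1/q$ for $y\in A_i\cup B_i$, and $r_i(A_i\mid y)=0$ for all other $y$.

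The sets $A_i$ partition $Y\setminus\{y^{Hk}\}$, and each type lies in at most two of the sets $A_i\cup B_i$. Summing Lemma~\ref{lem:resample} over $i$ gives
\[
 \Prob[\hat y\ne y^{Hk}]\le\frac{2\e^{\eps'}}q+k\delta'\le\frac14+6n\delta.
\]
If $n\delta\le1/24$, the winner costs $1+2H$ with probability at least $1/2$, and at least $1$ otherwise. Its expected cost is then at least $1+H>\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Inequality \eqref{eq:unanimous} gives $\delta>0$. If $\eps n\ge\log m/(20H)$, adding $\eps n\ge\log(1+\eps/\delta)$ yields the second alternative. So assume $\eps n<\log m/(20H)$.

If $\log m\le20H$, then $\eps n\le1$ and $n\delta\ge1/\e$. Since $ns_\rho\le1+40H$, the first alternative holds.

If $\log m>20H$, take $k=\min\{n,\lfloor\log m/(5H)\rfloor\}$. Then $k\ge2$ and $k\ge\min\{n,\log m/(10H)\}$, so \eqref{eq:k} holds. Moreover, $4k+2\eps n\le\frac9{10}\log m$ and $H(3k+2\eps n)\le\frac7{10}\log m$. Proposition~\ref{prop:path} gives $1\le24n\delta$, and Proposition~\ref{prop:cube} then gives $(3-\rho)_+k\le144n\delta$. Therefore
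\[
 ns_\rho\le1+10H(3-\rho)_+k\le(24+1440H)\,n\delta\le1500H\,n\delta.\qedhere
\]
\end{proof}

\section{Additional Related Work}\label{app:related}
\paragraph{Bounded randomness.}
\citet{CGRW} proved that constant-size lists can beat distortion $3$, and \citet{SS} did so by randomizing over two candidates. \citet{JP} reached $5/2+\alpha$ with lists of size $O(\alpha^{-3})$ and left open whether lists can approach $\rho^*$. Proposition~\ref{prop:lists} shows that they can.

\paragraph{Sampling voters.}
\citet{AFP} obtained distortion $5+\alpha$ from $O(\alpha^{-2}\log m)$ sampled voters and $3+\alpha$ from $O(\alpha^{-2}m)$, both with high probability. \citet{CMP} studied random panels that decide using their actual distances. Proposition~\ref{prop:sample} is an ordinal statement, in expectation, for an arbitrary base rule. A rule that reads $T$ random rankings is $(0,T/n)$-private. By Theorem~\ref{thm:lower}, a sample of size $\Omega(\min\{\log m,n\})$ is therefore necessary at any fixed distortion below $3$.

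\paragraph{Private selection.}
Discarding low scores at the price of a positive $\delta$ is a familiar device, used for instance in the choosing mechanism of \citet{BNS}. Logarithmic lower bounds for approximately private selection were proved by \citet{BU} and \citet{SU}, who also exploit the dependence of a good output on individual inputs. In our setting the instances must in addition be metric, and the bounds must hold at every constant approximation ratio.

\section{Limitations and Further Directions}
\paragraph{The endpoint.}
Our upper bounds need a positive slack $\alpha=\rho-\rho^*$. We do not determine the optimal sensitivity at $\rho=\rho^*$, nor the optimal dependence on $\alpha$. The sampled rule pays a factor $\alpha^{-2}$, and the guarantee on every profile pays $\alpha^{-9}$. The constants in Theorem~\ref{thm:dp} also depend on the upper limit $\rho_1$.

\paragraph{Constants and computation.}
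The rule of Theorem~\ref{thm:sens} runs in time polynomial in $m$, $n$, and $1/\alpha$. The truncated Gibbs rule enumerates $m^K$ lists for a very large constant $K$, and its guarantees concern the exact real-valued distribution. It remains open whether the small-$\delta$ part of Theorem~\ref{thm:dp} can be attained in time polynomial in $1/\alpha$ as well.
\end{document}
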